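\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MC}{\mathcal{M}^{\C}}
\newcommand{\RC}{\mathcal{R}^{\C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\title[$\eps$-neighborhoods of parabolic orbits]{$\eps$-neighborhoods of parabolic orbits\\ and the residue of the time form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a corrected form of Resman's theorem: the formal class of a parabolic germ can be read from the box dimension, the directed Minkowski content and the directed residual content of one orbit. The area and the first moment of the $\eps$-neighborhood are averages of two counting functions, and we compute both by integrating one meromorphic form along the orbit. The proof covers all parabolic germs. A correction is unavoidable, since we show that the residual content as originally defined is not a formal invariant. The version used here agrees with the original one on normal forms of multiplicity at least three.
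\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
A parabolic germ
\begin{equation}\label{germ}
f(z)=z+a_1z^{k+1}+a_2z^{k+2}+\ldots,\qquad k\geq1,\quad a_1\neq0,
\end{equation}
is formally conjugate to $z+z^{k+1}+az^{2k+1}$ for a unique $a\in\C$. Resman \cite{R1} studied the following two questions.

\begin{problem}
Do the $\eps$-neighborhoods of a single orbit determine $k$ and $a$?
\end{problem}
\begin{problem}
Which fractal properties of orbits are common to a whole formal class?
\end{problem}

Her answer (\cite[Theorems 1 and 2]{R1}, see also \cite{R3}) is a bijection between $(k,a_1,a)$ and three fractal properties of an orbit. Her proof develops the $n$-th point of the orbit, the gaps, and the index at which the $\eps$-discs start to overlap. It then makes four separate computations, for the area and the center of mass of a tail and of a nucleus, and finally follows the coefficients through changes of variables.

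We replace this by three short lemmas. Only the leading term of the orbit is needed, and we use neither a reduction to normal form nor a Fatou coordinate. The invariant $a$ enters as a residue, so no separate proof of invariance is required.

The statement of \cite{R1} is not true as printed, and we do not claim it. The residual content is defined there as the coefficient $K_{k+1}$ of $\eps^2\log\eps$ in the area multiplied by the normalized center of mass. This product contains cross terms that are not formal invariants, and Theorem~\ref{orig}(ii) gives a counterexample for every $k\geq3$. Once the cross terms are left out of the definition and two constants are corrected, the result holds for every germ \eqref{germ}. This includes $k=1$, which the formulas of \cite{R1} do not cover. Theorem~\ref{orig} also proves the result with the original definition for $k\ge 2$ when $a_2=0$, and shows that for $k\geq3$ the original development, taken as a whole, always determines the formal class.

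Several ingredients have precedents. The decomposition into crescents is from \cite{R1}. The unnormalized first moment, and the link between its $\eps^2$-coefficient and a cohomological equation, are from \cite{R2}. For orbits on the real line, the length of the neighborhood is expressed through the Fatou coordinate in \cite{MRRZ} and \cite{MRR}. It is written as an integral of the gap counting function in \cite{KMRR}, as is usual for fractal strings. Our Lemma~\ref{geom} is a planar analogue of that formula. The use of $dz/(f(z)-z)$ as an approximate time form is classical, and the number $\rho$ below is \'Ecalle's iterative residue, see \cite{BE}.

\subsection{Definitions and notations}
Put
\[
g(z)=f(z)-z,\qquad a=-\Res_0\frac{dz}{g(z)},\qquad \rho=\frac{k+1}{2}-a.
\]
We use two classical facts, see \cite[\S\S10, 12]{Mil} and \cite[Proposition 1.3.1]{Lor}.

First, the \emph{standard formal type} $(k,a)$ is a complete invariant of formal conjugacy. The \emph{extended formal type} $(k,a_1,a)$ is a complete invariant of formal conjugacy tangent to the identity, with normal form $z+a_1z^{k+1}+a_1^2az^{2k+1}$.

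Second, let $S=\{z_n=f^{\circ n}(z_0):n\ge0\}$ be an \emph{attracting orbit}, that is, $0\neq z_n\to0$. Then
\begin{equation}\label{lead}
z_n\sim\lambda\,(kn)^{-1/k},\qquad\text{where } a_1\lambda^k=-1,
\end{equation}
and each of the $k$ roots $\lambda$ occurs for some orbit. We call $\nu=\lambda/|\lambda|$ the \emph{direction} of $S$, and we put
\[
\sigma=\frac1\lambda\Res_0\frac{z\,dz}{g(z)}.
\]
This number depends only on $k,\lambda,a_2,\ldots,a_k$. It equals $-1$ if $k=1$, and it is a nonzero multiple of $a_2$ if $k=2$.

Let $S_\eps$ be the open $\eps$-neighborhood of $S$. Its \emph{area} and \emph{first moment} are
\[
A(\eps)=\iint_{S_\eps}dx\,dy,\qquad T(\eps)=\iint_{S_\eps}z\,dx\,dy.
\]
If $A(\eps)\sim\M\eps^{2-d}$ with $0<\M<\infty$, then $d=\dim_BS$ is the \emph{box dimension} and $\M$ is the \emph{Minkowski content} of $S$.

All our constants are expressed through the positive numbers
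\[
B_p=4\int_0^1s^{\frac p{k+1}}\sqrt{1-s^2}\,ds=\sqrt\pi\,\frac{\Gamma(\frac12+\frac p{2k+2})}{\Gamma(2+\frac p{2k+2})},\qquad p\geq-k.
\]
Note that $B_0=\pi$. We set
\[
\alpha_1=\frac{B_{-k}}k,\qquad
\mu_1=\begin{cases}B_{1-k}/(k-1),&k\geq2,\\ \pi/2,&k=1,\end{cases}
\qquad \kappa=\frac{\alpha_1B_1}{\mu_1}.
\]

\section{Main results}

\begin{definition}[Directed area and directed Minkowski content, \cite{R1}]
The \emph{directed area} of $S_\eps$ is $A^\C=A\cdot T/|T|$. The \emph{directed Minkowski content} of $S$ is $\MC=\lim_{\eps\to0}A^\C(\eps)/\eps^{2-d}$.
\end{definition}

Theorem~\ref{asy} below gives power-logarithmic developments of $A$ and $T$. The leading term of $T$ is $\ell\,\eps^{1+\frac2{k+1}}$ if $k\geq2$, and $\ell\,\eps^2|\log\eps|$ if $k=1$, with $\ell\neq0$.

\begin{definition}[Directed residual content]\label{resid}
Let $R_A$ be the coefficient of $\eps^2\log\eps$ in $A$, and let $R_T$ be the coefficient of $\eps^{2+\frac1{k+1}}\log\eps$ in $T$. The \emph{directed residual content} of $S$ is
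\[
\RC=\MC\Big(\frac{R_A}{\M}+\frac{R_T}{\ell}\Big).
\]
\end{definition}

For $k\geq2$, this is what the coefficient of $\eps^2\log\eps$ in $A^\C$ becomes if we keep only these two terms and the leading terms of $A$ and $T$.

\begin{theorem}[Standard formal type from one orbit]\label{std}
For every germ \eqref{germ} and every attracting orbit, the triple $(d,\MC,\RC)$ determines $(k,a)$. With $\nu=\MC/|\MC|$,
\begin{equation}\label{ka}
k=\frac d{1-d},\qquad
a=\frac{k+1}2-\frac{k+1}\pi\re\frac{\RC}\nu+i\,\frac{k+1}\kappa\im\frac{\RC}\nu .
\end{equation}
\end{theorem}

\begin{theorem}[Extended formal type from one orbit]\label{ext}
The triple $(d,\MC,\RC)$ depends only on $(k,a_1,a)$ and on the direction of the orbit. A change of direction multiplies both contents by the same $k$-th root of unity. Up to this ambiguity, the triples of attracting orbits are in bijection with the extended formal types. The bijection is given by \eqref{ka} and
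\begin{equation}\label{aone}
a_1=-\frac{\alpha_1^{k+1}}{2^k\,\M\,(\MC)^k}.
\end{equation}
\end{theorem}

\begin{remark}
In place of $(k+1)/\kappa$, the formula for $a$ in \cite{R1} has a factor of the form $\phi(k)\M$. This cannot be right, because a dilation of the orbit changes $\M$ but changes neither $a$ nor the coefficient of $\eps^2\log\eps$. The formula for $a_1$ in \cite{R1} differs from \eqref{aone} by a sign for even $k$. The remaining constants agree.
\end{remark}

Both theorems are read off from the following one.

\begin{theorem}[Development of the area and of the first moment]\label{asy}
Let $\delta=(2\eps/|\lambda|)^{\frac1{k+1}}$. As $\eps\to0$,
\begin{align}
\frac{A(\eps)}{\eps^2}&=\sum_{j=1}^k\alpha_j\delta^{j-1-k}+\pi\re\rho\,\log\delta+O(1),\label{devA}\\
\frac{T(\eps)}{\lambda\eps^2}&=\sum_{j=1}^{k-1}\mu_j\delta^{j-k}+\pi\sigma\log\delta+H-iB_1\im\rho\;\delta\log\delta+O(\delta).\label{devT}
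\end{align}
The coefficients $\alpha_j\in\R$ and $\mu_j\in\C$ depend only on $k,\lambda,a_2,\ldots,a_j$. The constant $H\in\C$ depends on the orbit.
\end{theorem}

The last theorem compares Definition~\ref{resid} with the definition in \cite{R1}. It is not used in the other proofs.

\begin{theorem}[Development of the directed area]\label{orig}
Let $k\geq3$, or let $k=2$ and $a_2=0$. Then
\begin{equation}\label{devC}
A^\C(\eps)=\sum_{j=1}^{k-1}K_j\eps^{1+\frac j{k+1}}+(K_k\log\eps+K')\eps^{1+\frac k{k+1}}+K_{k+1}\eps^2\log\eps+O(\eps^2),
\end{equation}
where $K_1=\MC$ and each $K_j$ depends only on $k,\lambda,a_2,\ldots,a_j$. Moreover:
\begin{itemize}
\item[(i)] If $a_2=0$ or $\sigma=0$, then $K_{k+1}=\RC$. For these germs, Theorems~\ref{std} and~\ref{ext} therefore hold with $K_{k+1}$ in place of $\RC$.
\item[(ii)] For every $k\geq3$, the triple $(d,K_1,K_{k+1})$ does not determine $a$, and it is not determined by $(k,a_1,a)$ and $\nu$.
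\item[(iii)] For every germ with $k\geq3$, the whole development \eqref{devC} determines $(k,a_1,a)$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{asy}}

Replacing $f(z)$, $S$, $\eps$ by $f(\lambda z)/\lambda$, $S/\lambda$, $\eps/|\lambda|$ changes neither $\delta,\rho,\sigma$ nor the left-hand sides of \eqref{devA} and \eqref{devT}. So we assume that $\lambda=1$ and $a_1=-1$. By Taylor's formula,
\begin{equation}\label{taylor}
\frac{g(z+tg(z))}{g(z)}=1-(k+1)tz^k+O(z^{k+1}),\qquad0\leq t\leq1.
\end{equation}

Write $z_{n+1}-z_n=g(z_n)=d_ne_n$, with $d_n>0$ and $|e_n|=1$. Since $\arg z_n\to0$ by \eqref{lead}, we have
\[
\frac{z_{n+1}}{z_n}=1-|z_n|^k+o(|z_n|^k),\qquad
\frac{g(z_{n+1})}{g(z_n)}=1-(k+1)|z_n|^k+o(|z_n|^k).
\]
Hence $|z_n|$ and $d_n$ eventually decrease, $d_n\sim|z_n|^{k+1}\sim|z_n|-|z_{n+1}|$, and $|e_n-e_{n-1}|=o(|z_n|^k)$.

For small $\eps$, deleting the isolated point $z_0$ subtracts $\pi\eps^2$ from $A$ and $\pi\eps^2z_0$ from $T$. This affects only the $O(1)$ in \eqref{devA} and $H$ in \eqref{devT}. We may therefore assume that $S$ lies in a small sector around $\R_+$, that $|z_n|$ and $d_n$ decrease from the start, and that
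\begin{equation}\label{basic}
\sum_{n\geq m}d_n\leq2|z_m|\quad(m\geq0),\qquad |e_n-e_{n-1}|\leq\frac{d_n}{3|z_n|}\quad(n\geq1).
\end{equation}

The proof is organized around the two \emph{counting functions}
\[
N_0(r)=\#\{n:d_n>r^{k+1}\},\qquad N_1(r)=\sum_{n:\ d_n>r^{k+1}}z_n.
\]

\emph{Step 1.} We write $A$ and $T$ as averages of $N_0$ and $N_1$ (Lemma~\ref{geom}).

\emph{Step 2.} We evaluate the sums in terms of the point at which they stop (Lemma~\ref{tele}).

\emph{Step 3.} We locate that point (Lemma~\ref{count}).

\begin{lemma}[Averaging formula]\label{geom}
For $j=0,1$, let
\[
I_j=4\int_0^1N_j\big(\delta s^{\frac1{k+1}}\big)\sqrt{1-s^2}\,ds.
\]
Then $A=\eps^2I_0+O(\eps^2)$ and $T=\eps^2I_1+O(\eps A)$.
\end{lemma}

\begin{proof}
Let $D_n$ be the open $\eps$-disc around $z_n$, and let $|z|\geq2\eps$. The set $\{n:z\in D_n\}$ is finite, and we claim that it has no gaps. Otherwise there are $p<n<q$ such that $z\in D_p\cap D_q$ and $|z-z_n|\geq|z-z_{n\pm1}|$. With $w=z-z_n$ and the Euclidean scalar product, these two inequalities read
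\[
d_n\leq2\langle w,e_n\rangle,\qquad d_{n-1}\leq-2\langle w,e_{n-1}\rangle.
\]
Adding them gives $d_n\leq|w|\,|e_n-e_{n-1}|$, so $|w|\geq3|z_n|$ by \eqref{basic}. On the other hand, $2\eps\leq|z|<|z_q|+\eps\leq|z_n|+\eps$. Thus $\eps<|z_n|$ and $|w|\leq|z|+|z_n|<3|z_n|$, a contradiction.

Consequently, the crescents $C_n=D_n\setminus D_{n+1}$ partition $S_\eps$ outside the disc $\{|z|<2\eps\}$. The lens $D_n\cap D_{n+1}$ is empty or consists of two circular segments, so the area of $C_n$ is
\[
|C_n|=4\eps^2\int_0^{\min(1,\,d_n/2\eps)}\sqrt{1-s^2}\,ds\leq2\eps d_n.
\]
The crescents that meet $\{|z|<2\eps\}$ have $|z_n|<3\eps$, so their areas sum to $O(\eps^2)$ by \eqref{basic}. Since $|z-z_n|<\eps$ on $C_n$ and $A\ge\pi\eps^2$, we obtain
\[
A=\sum_n|C_n|+O(\eps^2),\qquad T=\sum_nz_n|C_n|+O(\eps A).
\]
Exchanging sum and integral gives $\sum_n z_n^j|C_n|=\eps^2I_j$.
\end{proof}

Now consider the \emph{time form}
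\[
\omega=\Big(\frac1{g(z)}+\frac{k+1}{2z}\Big)dz.
\]
The residues of $\omega$ and $z\omega$ are $\rho$ and $\sigma$. Up to functions holomorphic at $0$, their primitives on our sector are therefore
\[
P(z)+\rho\log z\qquad\text{and}\qquad F(z)=Q(z)+\sigma\log z,
\]
where $P$ and $Q$ are polynomials in $1/z$ without constant term. We have
\begin{equation}\label{deriv}
zP'(z)=-z^{-k}(1+O(z)),\qquad zF'(z)=-z^{1-k}(1+O(z)).
\end{equation}

\begin{lemma}[Sums along the orbit]\label{tele}
There is $C\in\C$ such that, as $m\to\infty$,
\[
m=P(z_m)+\rho\log z_m+O(1),\qquad\sum_{n<m}z_n=F(z_m)+C+O(z_m).
\]
\end{lemma}

\begin{proof}
On the segment $t\mapsto z_n+tg(z_n)$, $0\le t\le 1$, formula \eqref{taylor} gives
\[
\omega=\Big(1+(k+1)\big(t-\tfrac12\big)z_n^k+O(d_n)\Big)dt.
\]
So the integrals of $\omega$ and $z\omega$ from $z_n$ to $z_{n+1}$ are $1+O(d_n)$ and $z_n+O(d_n)$. Sum over $n<m$. By \eqref{basic}, the errors form convergent series with tails $O(z_m)$.
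\end{proof}

Since $m$ is real, Lemma~\ref{tele} forces the orbit to stay near a curve on which $P$ is real. We parametrize this curve by the size of the gap. The map $u(z)=(kP(z))^{-1/k}=z+O(z^2)$ is a local biholomorphism. For small $x>0$, the function $|g(u^{-1}(x))|^{1/(k+1)}$ is a convergent real power series $x+O(x^2)$. Composing $u^{-1}$ with the inverse of this series, we get a convergent series $\gamma(r)=r+O(r^2)$ such that
\begin{equation}\label{curve}
P(\gamma(r))\in\R,\qquad|g(\gamma(r))|=r^{k+1}\qquad\text{for small }r>0.
\end{equation}
For $j\leq k$, the first $j$ coefficients of $g$, $P$ and $Q$, and hence those of $\gamma$, depend only on $k,a_2,\ldots,a_j$.

Write $\gamma=\gamma(r)$, let $\eta\in\C$ be small, and put $\theta=r|\eta|+|\eta|^2$. Integrating \eqref{deriv} and $zg'/g=k+1+O(z)$ along $t\mapsto\gamma e^{t\eta}$, we get
\begin{equation}\label{shift}
\begin{aligned}
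\log|g(\gamma e^\eta)|&=\log r^{k+1}+(k+1)\re\eta+O(\theta),\\
P(\gamma e^\eta)&=P(\gamma)-r^{-k}\big(\eta+O(\theta)\big),\\
F(\gamma e^\eta)&=F(\gamma)-r^{1-k}\big(\eta+O(\theta)\big).
\end{aligned}
\end{equation}

\begin{lemma}[Development of the counting functions]\label{count}
As $r\to0$,
\begin{align*}
N_0(r)&=P(\gamma(r))+\re\rho\,\log r+O(1),\\
N_1(r)&=Q(\gamma(r))+\sigma\log r+C-i\im\rho\;r\log r+O(r).
\end{align*}
\end{lemma}

\begin{proof}
Let $m=N_0(r)$, so that $N_1(r)=\sum_{n<m}z_n$. From
\[
d_m\leq r^{k+1}<d_{m-1}=d_m\big(1+O(|z_m|^k)\big)
\]
we get $z_m\sim r$ and $\log d_m=\log r^{k+1}+O(r^k)$. Write $z_m=\gamma(r)e^\eta$, with $\eta\to0$. The first line of \eqref{shift} gives
\[
\re\eta=O(r^k+\theta).
\]
The second line, together with the imaginary part of the first identity of Lemma~\ref{tele}, gives
\[
\im\eta=\im\rho\;r^k\log r+O(r^k+\theta).
\]
Since $\theta=o(|\eta|)$, it follows that $\eta=O(r^k\log r)$. Hence $\theta=O(r^k)$ and
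\[
\eta=i\im\rho\;r^k\log r+O(r^k).
\]
By \eqref{shift}, we now have
\begin{align*}
P(z_m)&=P(\gamma)-i\im\rho\,\log r+O(1),\\
F(z_m)&=F(\gamma)-i\im\rho\;r\log r+O(r).
\end{align*}
Insert these in Lemma~\ref{tele}, and use $\log z_m=\log r+o(1)$ and $\log\gamma=\log r+O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asy}]
The functions $P\circ\gamma$ and $Q\circ\gamma$ are meromorphic at $0$, so
\begin{equation}\label{pq}
P(\gamma(r))=\sum_{j=1}^kp_jr^{j-1-k}+O(1),\qquad
Q(\gamma(r))=\sum_{j=1}^{k-1}q_jr^{j-k}+\mathrm{const}+O(r).
\end{equation}
Here $p_j\in\R$ and $q_j\in\C$ depend only on $k,a_2,\ldots,a_j$. Also $p_1=1/k$, and $q_1=1/(k-1)$ if $k\ge2$.

Insert Lemma~\ref{count} in Lemma~\ref{geom}. For $p\geq-k$, the averaging sends
\[
r^p\mapsto B_p\delta^p,\qquad r^p\log r\mapsto B_p\delta^p\log\delta+\mathrm{const}\cdot\delta^p,\qquad O(r^p)\mapsto O(\delta^p).
\]
This gives \eqref{devA}, with $\alpha_j=B_{j-1-k}\,p_j$. In particular, $\eps A=O(\eps^3\delta^{-k})=O(\eps^2\delta)$. So we also get \eqref{devT}, with $\mu_j=B_{j-k}\,q_j$.
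\end{proof}

\section{Proof of Theorems~\ref{std} and \ref{ext}}

Put $c=(2/|\lambda|)^{\frac1{k+1}}$, so that $\delta=c\,\eps^{\frac1{k+1}}$. From \eqref{devA} and \eqref{devT} we read $d=k/(k+1)$ and
\[
\M=\alpha_1c^{-k},\qquad\ell=\lambda\mu_1c^{1-k},\qquad R_A=\frac{\pi\re\rho}{k+1},\qquad R_T=-\frac{i\lambda cB_1\im\rho}{k+1}.
\]
For $k=1$, the value of $\ell$ comes from $\sigma=-1$. In all cases $T/|T|\to\nu$. Since $|\lambda|^{-k}=|a_1|$, we obtain
\begin{equation}\label{contents}
\MC=\nu\,\alpha_1\big(2^k|a_1|\big)^{-\frac1{k+1}},\qquad
\RC=\frac\nu{k+1}\big(\pi\re\rho-i\kappa\im\rho\big).
\end{equation}
Thus the triple $(d,\MC,\RC)$ depends only on $(k,a_1,a)$ and $\nu$. The $k$ possible directions are the solutions of $\nu^k=-|a_1|/a_1$, so they differ by $k$-th roots of unity. Conversely, since $\kappa>0$, we can solve \eqref{contents} for $\nu$, $|a_1|$ and $\rho$. Together with $a=\frac{k+1}2-\rho$ and $a_1=-|a_1|\nu^{-k}$, this gives \eqref{ka} and \eqref{aone}. Both theorems follow.\qed

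\section{Proof of Theorem~\ref{orig}}

As before, we may assume that $\lambda=1$. Put $L=\log\delta$. For $k\geq2$, \eqref{devT} reads $T=\mu_1\eps^2\delta^{1-k}(1+x)$, where
\begin{equation}\label{x}
\mu_1x=\sum_{j=2}^{k-1}\mu_j\delta^{j-1}+(\pi\sigma L+H)\delta^{k-1}-iB_1\im\rho\;\delta^kL+O(\delta^k).
\end{equation}
The normalized center of mass is a convergent power series in $x$ and $\bar x$:
\begin{equation}\label{dirn}
\frac T{|T|}=e^{i\im\log(1+x)}=1+i\im x-\frac i2\im(x^2)-\frac12(\im x)^2+\ldots
\end{equation}
If $k\geq3$ or $\sigma=0$, then $O(\delta^k)$ absorbs all terms of \eqref{dirn} containing $L^2$, and all terms containing $L$ that are of degree at least three in $x,\bar x$. Multiplying by \eqref{devA}, we get \eqref{devC} with the stated dependence of the $K_j$. The terms in $\eps^2L$ give
\begin{equation}\label{defect}
\begin{gathered}
K_{k+1}=\RC+\frac{\pi\nu E}{(k+1)\mu_1^2},\\
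E=i\alpha_2\mu_1\im\sigma-i\alpha_1\im(\sigma\mu_2)-\alpha_1\im\sigma\,\im\mu_2,
\end{gathered}
\end{equation}
where $E$ is to be read as $0$ if $k=2$ and $\sigma=0$.

\smallskip
(i) If $\sigma=0$, then $E=0$. Suppose that $a_2=0$. If $k=2$, then $\sigma=0$. If $k\geq3$, then $\alpha_2$ and $\mu_2$ are the same as for the germ $z-z^{k+1}$. For that germ $P$ and $Q$ are monomials and $\gamma(r)=r$. So $\alpha_2=\mu_2=0$, and again $E=0$.

\smallskip
(ii) Consider orbits of direction $1$ of the germs
\[
f(z)=z-\frac{z^{k+1}}{1-iz-z^{k-1}},\qquad f_t(z)=z-z^{k+1}+itz^{2k+1}\quad(t\in\R).
\]
They all have the same $d$ and $K_1$. The germ $f_t$ has $a=it$. By (i) and \eqref{contents}, it has $K_{k+1}=\frac\pi2+\frac{i\kappa t}{k+1}$.

For $f$ we have $1/g=-z^{-k-1}+iz^{-k}+z^{-2}$, so $a=0$, $\sigma=1$ and $a_2=-i$. Proposition~\ref{vari} in the Appendix, applied to $f_0$ and $f$ with $j=2$, shows that $\im\mu_2\neq0$ for $f$. Hence $E=-i\alpha_1\im\mu_2$ is imaginary and nonzero. By \eqref{defect}, $f$ has the same $K_{k+1}$ as $f_t$ for some $t\neq0$, although the two germs are not formally conjugate. Also, $f$ and $f_0$ have the same extended formal type but different $K_{k+1}$.

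\smallskip
(iii) Suppose that orbits of $f$ and $\tilde f$ have the same development \eqref{devC}. The leading term determines $k$, $a_1$ and $\nu$, so we may take $\lambda=1$ for both. Comparing moduli and arguments, we get
\[
\tilde A-A=O(\eps^2),\qquad\arg\tilde T-\arg T=O(\delta^k).
\]
Suppose that $b=\tilde a_j-a_j\neq0$ for some $j\leq k$, and take the least such $j$. The first relation gives $\tilde\alpha_j=\alpha_j$, so $\re b=0$ by Proposition~\ref{vari}. By \eqref{x}, the difference $\mu_1(\arg\tilde T-\arg T)$ equals
\begin{align*}
&\im(\tilde\mu_j-\mu_j)\,\delta^{j-1}+o(\delta^{j-1})&&\text{if }j<k,\\
&\pi\im(\tilde\sigma-\sigma)\,\delta^{k-1}L+O(\delta^{k-1})&&\text{if }j=k.
\end{align*}
So the second relation and Proposition~\ref{vari} give $\im b=0$, a contradiction. Thus $\tilde a_j=a_j$ for all $j\leq k$, and $\tilde E=E$. By \eqref{defect} the two orbits have the same $\RC$, and $\tilde a=a$ by Theorem~\ref{std}.\qed

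\begin{remark}\label{low}
In the cases left out of Theorem~\ref{orig}, the coefficient $K_{k+1}$ is in general not defined by the germ. Take $\lambda=1$.

Let $k=2$ and $a_2\neq0$, so that $\sigma\neq0$. If $\sigma\notin\R$, the last displayed term of \eqref{dirn} produces a term $\eps^2\log^2\eps$ in $A^\C$. If $\sigma\in\R$, then \eqref{defect} holds with $E=-i\alpha_1\sigma\im H$. Deleting $z_0$ changes $H$ by $-\pi z_0$, so $K_3$ depends on the orbit.

For $k=1$, \eqref{devT} gives $\arg T=-\im H/(\pi L)+O(L^{-2})$. So $A^\C$ contains a term $\eps^{3/2}/\log\eps$ whenever $H\notin\R$.
\end{remark}

\section{Perspectives}

Theorems~\ref{std} and \ref{ext} use $A$ and $T$ separately, whereas $A^\C$ forgets $|T|$. By Theorem~\ref{orig}(iii), no formal invariant is lost in this way when $k\geq3$. We have not decided whether the same is true for all germs with $k=2$, where the constant $H$ interferes, as in Remark~\ref{low}.

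Analytic invariants are not determined by a finite jet, so they lie beyond the terms computed here. They are recovered from one orbit in \cite{KMRR}, by means of a theta function.

\section{Appendix}

The following proposition is needed only for parts (ii) and (iii) of Theorem~\ref{orig}.

\begin{proposition}[Dependence on one coefficient]\label{vari}
Let $2\leq j\leq k$, and consider orbits with $\lambda=1$ of two germs such that $\tilde f-f=bz^{k+j}+O(z^{k+j+1})$. Then
\[
\tilde\alpha_j-\alpha_j=B_{j-1-k}\Big(\frac1{k-j+1}-\frac1{k+1}\Big)\re b.
\]
If $j=k$, then $\tilde\sigma-\sigma=-b$. If $j<k$, then
\[
\im(\tilde\mu_j-\mu_j)=B_{j-k}\Big(\frac1{k-j}-\frac1{k-j+1}\Big)\im b.
\]
\end{proposition}

\begin{proof}
We have $\tilde g/g=1-bz^{j-1}+O(z^j)$ and $1/\tilde g-1/g=-bz^{j-k-2}(1+O(z))$. This gives the claim about $\sigma$. It also gives
\[
\tilde P-P=\frac{b\,z^{j-1-k}}{k-j+1}\,(1+O(z)),\qquad
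\tilde Q-Q=\frac{b\,z^{j-k}}{k-j}\,(1+O(z))\quad\text{if }j<k.
\]
The first $j-1$ coefficients of $\gamma$ and $\tilde\gamma$ agree, so $\tilde\gamma=\gamma e^\eta$ with $\eta=\eta_0r^{j-1}+O(r^j)$. By \eqref{shift}, the condition $|\tilde g(\tilde\gamma)|=r^{k+1}$ gives $\re\eta_0=\re b/(k+1)$, and the coefficients in \eqref{pq} satisfy
\[
\tilde p_j-p_j=\frac b{k-j+1}-\eta_0,\qquad\tilde q_j-q_j=\frac b{k-j}-\eta_0\quad\text{if }j<k.
\]
The first of these numbers is real, so $\im\eta_0=\im b/(k-j+1)$. It remains to use $\alpha_j=B_{j-1-k}\,p_j$ and $\mu_j=B_{j-k}\,q_j$.
\end{proof}

\end{document}
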